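\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\n}{\mathsf n}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Drinfeld eigenforms and the Bethe ansatz}
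\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=\F_q[t]$. We construct Hecke eigenforms among the Drinfeld cusp forms for $\GL_2(A)$, together with closed formulas for all their eigenvalues. If $\theta_1,\dots,\theta_N$ solve the Bethe equations of the Gaudin model attached to the base $q$ digits of $k-2$, then there is an eigenform of weight $k$ with eigenvalue $P(t)P(\theta_1)\cdots P(\theta_N)$ at every prime $P$.

For $q=3$ we solve these equations explicitly in weight $3^n+1$. This gives $(2^n-(-1)^n)/3$ eigenforms defined over $\F_3[t]$, and establishes the infinite supply of rational eigenforms conjectured by B\"ockle, Gr\"af and Perkins.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, let $A=\F_q[t]$, and let $S_{k,l}$ be the space of Drinfeld cusp forms of weight $k$ and type $l\in\mathbb Z/(q-1)$ for $\GL_2(A)$. To each monic prime $P\in A$ is attached a Hecke operator $T_P$ (\cite{Gos}, \cite{Gek}). Unlike their classical counterparts, the eigenvalues of $T_P$ cannot simply be read off from the expansion of an eigenform at the cusp.

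B\"ockle \cite{Boe} showed that the eigenvalues of an eigenform are the values of an algebraic Hecke character. His theorem does not say which characters occur. The best understood eigenforms have eigenvalue $P^m$ for a fixed $m$; they include Petrov's forms with $A$-expansions \cite{Pet}. Beyond these there are results for forms whose first coefficients are prescribed \cite{JP}, and a trace formula which is explicit for primes of small degree \cite{dV}.

B\"ockle, Gr\"af and Perkins \cite{BGP} filtered $S_{k,l}$ by means of the composition series of the $(k-2)$-th symmetric power. They asked whether an analogue of Maeda's conjecture holds for the pieces attached to simple modules. For $q=3$ their computations revealed an obstruction: these pieces contain eigenforms defined over $\F_3[t]$. They conjectured that there are infinitely many such forms, with eigenvalues at $t$ given by a combinatorial rule.

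Write $k-2=\sum_ik_iq^i$ with $0\le k_i<q$, and suppose that $\sum_ik_i=q-1+2N$ for an integer $N\geq0$. We prove the following results.

\begin{itemize}
\item[-] Let $\theta_1,\dots,\theta_N$ be distinct, and different from the $t^{q^i}$ with $k_i\ne0$. Suppose that
\begin{equation}\label{f:bethe-intro}
\sum_i\frac{k_i}{\theta_j-t^{q^i}}=\sum_{j'\ne j}\frac2{\theta_j-\theta_{j'}}\qquad\text{for $1\le j\le N$.}
\end{equation}
Then $S_{k,N+1}$ contains an eigenform with eigenvalue $P(t)P(\theta_1)\cdots P(\theta_N)$ for every $P$ (Theorem \ref{thm:main}).

\item[-] Let $q=3$ and $k=3^n+1$. For every $\epsilon\in\{\pm1\}^n$ with $\sum_i\epsilon_i\equiv1\bmod3$, there is an eigenform in $S_{k,n}$, defined over $A$, whose eigenvalue at $t$ is
\[
\sum_{i=0}^{n-1}\epsilon_i\,t^{k/2-3^i}\ .
\]
Its eigenvalues at all other primes are explicit resultants (Theorem \ref{thm:three}).

\item[-] On a Hecke stable subspace of the simple piece of $S_{k,N+1}$, each $T_P$ is given by an explicit product of values of one matrix polynomial $Q(y)$ (Theorem \ref{thm:hecke}). If $q=p$ and $N<p-1$, this subspace is the whole piece (Proposition \ref{prop:complete}).
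\end{itemize}

The symmetric power of degree $3^n-1$ is simple. So the second result proves that the infinite supply predicted in \cite{BGP} exists, and it shows that the characteristic polynomial of $T_t$ on a simple piece can have arbitrarily many linear factors. We have not matched our formula entry by entry with the tables of \cite{BGP}. We do not claim that it lists all rational eigenforms, nor that \eqref{f:bethe-intro} accounts for all eigenforms in general.

The equations \eqref{f:bethe-intro} are the Bethe equations of the $\mathfrak{sl}_2$ Gaudin model (see \cite{FFR}), here in characteristic $p$. Over local fields, Hecke operators are related to this model in the work of Etingof, Frenkel and Kazhdan \cite{EFK}. Our method is an elementary version, in characteristic $p$, of the passage from conformal blocks to generalized theta functions \cite{BL}. A vector satisfying two simple conditions defines a family of polynomials, whose values at $\F_q$-points form a harmonic cocycle (\S\ref{sec:blocks}). The sum defining $T_P$ then extracts a single coefficient from these polynomials (\S\ref{sec:hecke}). Finally, Bethe vectors are eigenvectors for this extraction (\S\ref{sec:bethe}).

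\section{Notations and preliminaries}

Let $C$ be the completion of an algebraic closure of $\F_q((1/t))$. Let $z$ be an indeterminate over $C$. When elements of $A$ appear as matrix entries, we regard them as elements of $\F_q[z]\subset C[z]$. We put $K_\infty=\F_q((1/z))$. The degree of a Laurent series in $1/z$ is its degree in $z$, and $[z^i]g$ is the coefficient of $z^i$ in $g$. We use the matrices
\[
\n(a)=\smat1a01\ ,\qquad\overline\n(a)=\smat10a1\ ,\qquad\omega=\smat0{-1}10\ ,\qquad D(y)=\smat100{z-y}\ .
\]
Note that $(-1)^{q-1}=1$ in $C$.

\subsection{Polynomial modules}

For $a\in C$, let $V(a)$ be the space $C^2$ of column vectors, on which the monoid of $2\times2$ matrices over $C[z]$ acts through evaluation at $z=a$. A \emph{polynomial module} is a subquotient of some $V(z_1)\otimes\cdots\otimes V(z_s)$.

Let $\Delta_m\subseteq V(t)^{\otimes m}$ be the module of symmetric tensors. It is dual to the module of binary forms of degree $m$, up to a twist. Let $L(m)$ be the simple polynomial representation of $\GL_2$ of highest weight $(m,0)$, and write $L(m)(a)$ for the corresponding subquotient of $V(a)^{\otimes m}$. Put
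\[
L_k=\bigotimes_iL(k_i)(t^{q^i})\qquad\text{where}\quad k-2=\sum_ik_iq^i\ ,\quad0\le k_i<q\ .
\]
By Steinberg's tensor product theorem, $L_k$ is isomorphic to the simple quotient $L(k-2)(t)$ of $\Delta_{k-2}$ for the action of matrices over $A$ (\cite{Jan} II.3).

\subsection{Harmonic measures}\label{subsec:measures}

Let $V$ be a polynomial module. Let $\cC(V)$ be the space of finitely additive $V$-valued measures $\mu$ on the compact open subsets of $\mathbb P^1(K_\infty)$ which have total mass $0$ and satisfy $\mu(\gamma U)=\gamma\mu(U)$ for $\gamma\in\SL_2(A)$. These are the equivariant harmonic cocycles on the Bruhat-Tits tree. For a monic prime $P$, put
\[
M_b^P=\smat P{-b}01\ ,\qquad M^P_\infty=\smat100P\ ,\qquad(\cT_P\mu)(U)=\sum_{b\in A/P\,\cup\,\{\infty\}}M_b^P\,\mu\big((M^P_b)^{-1}U\big)\ .
\]
The $\cT_P$ are commuting endomorphisms of $\cC(V)$.

The quotient of the tree by $\SL_2(A)$ is a half-line (\cite{Ser} II.1.6). We say that its vertices have \emph{depth} $0,1,2,\dots$, and that the edge from depth $j$ to depth $j+1$ has depth $j$. The set $U_0=\{x:\deg x>0\}\cup\{\infty\}$ corresponds to an edge of depth $0$. At a vertex of depth $j\ge1$ there are $q$ edges of depth $j-1$, permuted transitively by the stabilizer, and one edge of depth $j$. So harmonicity at such a vertex determines the value on the last edge and imposes no other condition.

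Therefore $\mu\mapsto\mu(U_0)$ identifies $\cC(V)$ with the space of $v\in V$ which are fixed by the upper triangular subgroup $B$ of $\SL_2(\F_q)$ and satisfy
\begin{equation}\label{f:steinberg}
\sum_{g\in\SL_2(\F_q)/B}gv=0\ .
\end{equation}
We write $\mu_v$ for the measure attached to $v$. Let $\cC(V)_l$ be the Hecke stable subspace on which $\diag(1,\lambda)v=\lambda^{l-1}v$ for $\lambda\in\F_q^\times$. If $\St$ is the Steinberg module, then
\[
\cC(V)_l=\Hom_{\GL_2(\F_q)}(\St\otimes{\det}^{l-1},V)\ .
\]
Since $\St$ is projective, this is an exact functor of $V$. This exactness is the basis of \cite{BGP}.

\subsection{Cusp forms}

We normalize the Hecke operators on $S_{k,l}$ as in \cite{Gek}:
\[
(T_Pf)(\tau)=P^kf(P\tau)+\sum_{b\in A/P}f\Big(\frac{\tau+b}P\Big)\ .
\]
By a theorem of Teitelbaum \cite{Tei}, taking the residues of the form $(\tau,1)^{\otimes(k-2)}f(\tau)\,d\tau$ along the edges of the tree gives an isomorphism $S_{k,l}\cong\cC(\Delta_{k-2})_l$. Under the substitution $\tau\mapsto(M_b^P)^{-1}\tau$, the terms of $\cT_P$ become $P^{-1}f((\tau+b)/P)$ and $P^{k-1}f(P\tau)$. So $T_P$ corresponds to $P(t)\cT_P$.

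We call $\cC(L_k)_l$ the \emph{simple piece} of $S_{k,l}$. It is a quotient of $S_{k,l}$ by exactness, which gives the following.

\begin{lemma}\label{lem:lift}
If $\cC(L_k)_l$ contains a common eigenvector of the $\cT_P$ with eigenvalues $\lambda_P$, then $S_{k,l}$ contains an eigenform with eigenvalues $P(t)\lambda_P$.
\end{lemma}

\section{Blocks and their polynomials}\label{sec:blocks}

\subsection{The definition}

Let $V$ be a polynomial module. A vector $v\in V$ is a \emph{block} if it satisfies:
\begin{itemize}
\item[(B1)] $\smat\lambda\beta0{\lambda^{-1}}v=\lambda^{q-1}v$ for all $\lambda\in C^\times$ and $\beta\in C$;
\item[(B2)] the polynomial $\beta\mapsto\n(\beta z)v$ has degree at most $q-1$.
\end{itemize}
We write $\cB(V)$ for the space of blocks.

By (B1), the function $g\mapsto gv$ on $\SL_2(C)$ is a homogeneous polynomial of degree $q-1$ in the first column of $g$. We denote it by $v[\,\cdot,\cdot\,]$. We have $\sum_{\beta\in\F_q}v[\beta,1]=-v[1,0]$, which is \eqref{f:steinberg}. So every block $v$ defines a measure $\mu_v\in\cC(V)$.

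For $y\in C$ put
\[
\cQ(\beta,y)=\smat\beta{y-z}10=\n(\beta)\,\omega\,D(y)\ ,\qquad Q(y)v=[\beta^{q-1}]\,\cQ(\beta,y)v\ .
\]

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[i.] The middle coefficient of a binary form of degree $2q-2$ is invariant under $\SL_2(C)$. In particular, the coefficient of $\beta^{q-1}$ in a polynomial of degree at most $2q-2$ is invariant under translation.
\item[ii.] For $v\in\cB(V)$, the polynomial $\beta\mapsto\cQ(\beta,y)v$ has degree at most $2q-2$.
\item[iii.] For $v\in\cB(V)$, the vector $Q(y)v$ satisfies \emph{(B1)}.
\end{itemize}
\end{lemma}

\begin{proof}
i. It suffices to check this for unipotent triangular substitutions. For these it follows from $\binom{q-1+j}j\equiv0\bmod p$ for $1\le j\le q-1$.

ii. For $\beta\ne0$ we have
\[
\cQ(\beta,y)=\overline\n(\beta^{-1})\,D(y)\,\n(-\beta z)\,\n(\beta y)\,\diag(\beta,\beta^{-1})\ .
\]
Hence $\cQ(\beta,y)v=\beta^{q-1}\,\overline\n(\beta^{-1})D(y)\n(-\beta z)v$, and (B2) gives the bound.

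iii. Use i.\ and ii., together with the identities $\n(\beta')\cQ(\beta,y)=\cQ(\beta+\beta',y)$ and
\[
\diag(\lambda,\lambda^{-1})\,\cQ(\beta,y)=\cQ(\lambda^2\beta,y)\,\diag(\lambda^{-1},\lambda)\ .\qedhere
\]
\end{proof}

\subsection{Pl\"ucker vectors}

For $x\in C((1/z))$ and integers $i\ge-1$ and $j$ with $r=i+j+2\ge0$, put
\[
E_x(i,j)=\{(u,w)\in C[z]^2:\ \deg w\le i,\ \deg(u-xw)\le j\}\ .
\]
For large $e$, this is the common kernel of the $e-j$ linear forms $[z^{j+1}](u-xw),\dots,[z^e](u-xw)$ on the space of pairs with $\deg u\le e$ and $\deg w\le i$. Contracting the monomial volume element of that space with these forms gives a vector
\[
\kappa_x(i,j)\in{\textstyle\bigwedge^r}\,C[z]^2\ .
\]
Up to sign it is independent of $e$. When it is nonzero, $E_x(i,j)$ has dimension $r$ and $\kappa_x(i,j)$ spans its top exterior power. Signs will play no role.

Write $\iota(\ell)$ for contraction with a linear form $\ell$. For $y,b\in C$ put $M_b=\smat{z-y}{-b}01$. Whenever both sides are defined, we have
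\begin{align}
\kappa_x(i-1,j)&=\pm\,\iota\big([z^i]w\big)\,\kappa_x(i,j)\ ,\label{f:k1}\\
\kappa_x(i,j-1)&=\pm\,\iota\big([z^j](u-xw)\big)\,\kappa_x(i,j)\ ,\label{f:k2}\\
M_b\,\kappa_{(x+b)/(z-y)}(i,j-1)&=\pm\,\iota\big(u(y)+bw(y)\big)\,\kappa_x(i,j)\ ,\label{f:k3}\\
D(y)\,\kappa_{(z-y)x}(i-1,j)&=\pm\,\iota\big(w(y)\big)\,\kappa_x(i,j)\ .\label{f:k4}
\end{align}
The first two formulas are immediate. For the third, put $x'=(x+b)/(z-y)$ and $(u,w)=M_b(u',w)$. Then $u-xw=(z-y)(u'-x'w)$, and $M_b$ maps $C[z]^2$ onto the hyperplane $u(y)+bw(y)=0$. The resulting changes of basis, on the source and on the defining linear forms, are unitriangular. The fourth formula is proved in the same way. In each of the four cases, the space $E$ on the left is identified with the kernel of the indicated form on $E_x(i,j)$. These are the Christoffel and Geronimus transformations of the theory of orthogonal polynomials.

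Now fix a \emph{level} $n\ge0$. For $r\geq0$, let $E_r$ and $\kappa_r$ be attached to the unique pair $(i,j)$ with $i+j+2=r$ and $i-j\in\{n,n+1\}$. They depend only on $x$ modulo terms of degree at most $-n-1$, and $E_0\subseteq E_1\subseteq\cdots$. With $m=\lceil n/2\rceil$ we have
\[
E_0=E_x(m-1,-m-1)\ ,\qquad E_2=E_x(m,-m)\ .
\]
If $x_a=[z^{-a}]x$, then $\kappa_0$ is, up to sign, the Hankel determinant $\det(x_{a+b-1})_{1\le a,b\le m}$. We call $(x,n)$ \emph{stable} if $\kappa_0\ne0$.

Suppose that $(x,n)$ is stable. The forms
\[
\lambda=[z^m]w\qquad\text{and}\qquad\rho=[z^{-m}](u-xw)
\]
are coordinates on $E_2$. For two elements of $E_2$, the polynomial $uw'-u'w=(u-xw)w'-(u'-xw')w$ has degree at most $0$. So it is constant, and equal to the determinant in the coordinates $(\rho,\lambda)$. Put $\sigma=\kappa_1$, and choose $\sigma'\in E_2$ such that
\[
\gamma=(\sigma,\sigma')\in\SL_2(C[z])\ .
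\]
Since $z\sigma\in E_2$ would imply $\sigma\in E_0=0$, and by \eqref{f:k1} and \eqref{f:k2}, we have
\begin{equation}\label{f:frame}
E_3=E_2\oplus Cz\sigma\ ,\qquad\kappa_2=\pm\kappa_0\,\sigma\wedge\sigma'\ .
\end{equation}

\subsection{The functions $c_n$}

For $v$ satisfying (B1) and $(x,n)$ stable, put
\[
c_n^v(x)=\kappa_0^{q-1}\,\gamma v\ \in V\ .
\]
By (B1) this is independent of the choice of $\sigma'$ and of the signs. We have $c_n^v(x+a)=\n(a)c_n^v(x)$ for $a\in C[z]$, and on series of negative degree $c_n^v$ is a rational function of $x_1,\dots,x_n$. For example,
\begin{equation}\label{f:c1}
c_0^v(0)=\omega v\ ,\qquad c_1^v(x_1z^{-1})=x_1^{q-1}\,\omega\,\n(-z/x_1)v\ .
\end{equation}

\begin{proposition}\label{prop:step}
Let $v\in\cB(V)$ and $y\in C$. Then:
\begin{itemize}
\item[i.] each $c_n^v$ is a polynomial in $x_1,\dots,x_n$, so it is defined for all $x$;
\item[ii.] $Q(y)v\in\cB(V)$;
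\item[iii.] for all $x$, the polynomial
\[
b\longmapsto M_b\,c^v_{n+1}\Big(\frac{x+b}{z-y}\Big)
\]
has degree at most $2q-2$. Its coefficient of $b^{q-1}$ is $c_n^{Q(y)v}(x)$. If $n\ge1$, its coefficient of $b^{2q-2}$ is $D(y)\,c^v_{n-1}((z-y)x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(x,n)$ be stable. We treat the two kinds of modification together. Either
\[
M=M_b\ ,\quad(x',n')=\Big(\frac{x+b}{z-y},n+1\Big)\ ,\quad(X,Y)=(1,b)\ ,
\]
or
\[
M=D(y)\ ,\quad(x',n')=((z-y)x,n-1)\ ,\quad(X,Y)=(0,1)\ .
\]
Put $\ell=Xu(y)+Yw(y)$ and $(\xi,\xi')=(\ell(\sigma),\ell(\sigma'))=(X,Y)\gamma(y)$. We mark the data attached to $(x',n')$ with a tilde.

By \eqref{f:k3}, \eqref{f:k4} and \eqref{f:frame},
\[
\tilde\kappa_0=\pm\xi\ ,\qquad M\tilde\sigma=\pm\kappa_0(\xi\sigma'-\xi'\sigma)\ ,\qquad M\tilde E_2=E_3\cap\ker\ell\ni(z-y)\sigma\ .
\]
Suppose that $\xi\ne0$. Since $\det M=z-y$, we may take
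\[
M\tilde\gamma=\gamma\begin{pmatrix}-\kappa_0\xi'&(y-z)/(\kappa_0\xi)\\\kappa_0\xi&0\end{pmatrix}=\gamma\,\cQ(-\xi'/\xi,y)\,\diag\big(\kappa_0\xi,(\kappa_0\xi)^{-1}\big)\ .
\]
Therefore
\begin{equation}\label{f:step}
M\,c^v_{n'}(x')=\kappa_0^{q-1}\,\gamma\,\big(\xi^{2q-2}\cQ(-\xi'/\xi,y)v\big)\ .
\end{equation}
By Lemma \ref{lem:Q}.ii, the right hand side is a binary form of degree $2q-2$ in $(\xi,\xi')$, hence also in $(X,Y)$. Since $\gamma(y)\in\SL_2(C)$, Lemma \ref{lem:Q}.i shows that its middle coefficient in $(X,Y)$ is $\kappa_0^{q-1}\gamma\,Q(y)v$. This proves iii.\ as an identity of rational functions.

For all but finitely many $y$, the matrix $M_b=\n(-b)\diag(z-y,1)$ acts invertibly on $V$, with an inverse which is polynomial in $b$. The map $(b,x_1,\dots,x_n)\mapsto(x'_1,\dots,x'_{n+1})$ is a linear isomorphism. By \eqref{f:step}, the reduced denominator of $c^v_{n+1}$ is independent of $b$. In other words, it is invariant under translation by the multiples of $1/(z-y)=\sum_{a\ge1}y^{a-1}z^{-a}$. These directions span the whole space as $y$ varies, so the denominator is constant. This proves i., and iii.\ follows for all $x$.

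By iii., the function $c_1^{Q(y)v}$ is a polynomial. By \eqref{f:c1} this is condition (B2) for $Q(y)v$. With Lemma \ref{lem:Q}.iii we obtain ii.
\end{proof}

\begin{lemma}\label{lem:harmonic}
For $v\in\cB(V)$, the polynomial $b\mapsto c^v_{n+1}(x+bz^{-n-1})$ has degree at most $q-1$, and its coefficient of $b^{q-1}$ is $c^v_n(x)$.
\end{lemma}

\begin{proof}
We may assume that $(x,n)$ is stable. We put $x'=x+bz^{-n-1}$ and use a tilde for the data attached to $(x',n+1)$.

Let $n=2m-1$. Then $\kappa_0$, $\kappa_2$ and $E_2$ are unchanged. By \eqref{f:k1} and \eqref{f:k2} we have $\sigma=\pm\iota(\lambda)\kappa_2$ and $\tilde\sigma=\pm\iota(\rho-b\lambda)\kappa_2$. So, up to sign, $\tilde\sigma=(b+\alpha)\sigma+\alpha'\sigma'$ with $\alpha,\alpha'$ independent of $b$. Hence $c^v_{n+1}(x')=\kappa_0^{q-1}\gamma\,v[b+\alpha,\alpha']$, and the claim follows.

Let $n=2m$. Then $\sigma$ and $E_3$ are unchanged. By \eqref{f:k2}, $\tilde\kappa_0$ is, up to sign, the value $\xi$ of $[z^{-m-1}](u-x'w)$ at $\sigma$. This is an affine function of $b$ with slope $-\lambda(\sigma)=\pm\kappa_0$. The space $\tilde E_2$ is the kernel of $[z^{-m}](u-x'w)$ on $E_3$. This form takes the value $\xi$ at $z\sigma$ and the value $\rho(\sigma')$ at $\sigma'$. So we may take $\tilde\sigma'=\sigma'-\rho(\sigma')z\sigma/\xi$, and
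\[
c^v_{n+1}(x')=\xi^{q-1}\,\gamma\,\n\big(-\rho(\sigma')z/\xi\big)v\ .
\]
By (B2) this is a polynomial in $\xi$ of degree at most $q-1$, in which $\xi^{q-1}$ has coefficient $\gamma v$.
\end{proof}

For $x\in K_\infty$, let $B(x,n)$ be the ball $\{x'\in K_\infty:\deg(x'-x)\le-n-1\}$.

\begin{proposition}\label{prop:measure}
For $v\in\cB(V)$, $x\in K_\infty$ and $n\ge0$, we have $\mu_v(B(x,n))=(-1)^nc^v_n(x)$.
\end{proposition}

\begin{proof}
The conditions $\deg w\le m$ and $\deg(u-xw)\le-m$ define a lattice in $K_\infty^2$. It represents the even end of the edge attached to $B(x,n)$. This vertex has depth $0$ exactly when $E_0=0$. So the edge has depth $0$ exactly when $(x,n)$ is stable.

In that case $\kappa_0\in\F_q^\times$, we may take $\gamma\in\SL_2(A)$, and $\sigma,\sigma'$ form a basis of the lattice. Let $(u,w)$ be a primitive vector of the lattice. If $n=2m$, then $u/w\in B(x,n)$ means that $\rho(u,w)=0$, and $\rho(\sigma)=0$. If $n=2m-1$, it means that $\lambda(u,w)\ne0$, and $\lambda(\sigma)=0$. Hence $\gamma U_0$ is $B(x,n)$ for even $n$, and its complement for odd $n$. This gives the formula in the stable case.

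By Lemma \ref{lem:harmonic} we have $\sum_{b\in\F_q}c^v_{n+1}(x+bz^{-n-1})=-c^v_n(x)$. So both sides of the formula are harmonic at every vertex whose edges all have level at least $0$. The only other vertices on our edges are the outer ends of the edges of level $0$, and these have depth $0$. An edge of depth $j\ge1$ has an end of depth $j$, where all other edges have depth $j-1$. The formula follows by induction on the depth.
\end{proof}

\section{The Hecke action on blocks}\label{sec:hecke}

\begin{theorem}\label{thm:hecke}
Let $V$ be a polynomial module and $v\in\cB(V)$. Let $P\in A$ be a monic prime with roots $\alpha_1,\dots,\alpha_d\in C$. Then
\[
\cT_P\,\mu_v=\mu_{v'}\qquad\text{with}\quad v'=Q(\alpha_1)\cdots Q(\alpha_d)\,v\ .
\]
\end{theorem}

\begin{proof}
\textit{Step 1:} Let $P\in C[z]$ be any monic polynomial with distinct roots $\alpha_1,\dots,\alpha_d$, and let $n\ge d$. The function
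\[
\Phi(b)=M_b^P\,c^v_{n+d}\Big(\frac{x+b}P\Big)\qquad(b\in C[z])
\]
depends only on $b$ modulo $P$. So it is a polynomial in the coordinates $\beta_i=b(\alpha_i)$. We claim that it has degree at most $2q-2$ in each $\beta_i$, and that
\begin{equation}\label{f:coeff}
\Big[\prod_i\beta_i^{q-1}\Big]\Phi=\delta^{1-q}\,c_n^{v'}(x)\ ,\qquad\Big[\prod_i\beta_i^{2q-2}\Big]\Phi=M_\infty^P\,c^v_{n-d}(Px)\ ,
\end{equation}
where $\delta=\prod_{i>j}(\alpha_i-\alpha_j)$.

We argue by induction on $d$, the case $d=0$ being trivial. Put $\alpha=\alpha_d$ and $P=(z-\alpha)P_1$. Write $b=b_1+\beta P_1$ with $\deg b_1<d-1$ and $\beta\in C$, and put $x'=(x+b_1)/P_1$. Then
\[
\Phi(b)=M_{b_1}^{P_1}\,M^{z-\alpha}_\beta\,c^v_{n+d}\Big(\frac{x'+\beta}{z-\alpha}\Big)\ ,\qquad\beta_d=b_1(\alpha)+P_1(\alpha)\beta\ .
\]
Proposition \ref{prop:step}.iii gives the degree bound in $\beta_d$, hence in every $\beta_i$ by symmetry. Together with Lemma \ref{lem:Q}.i it gives
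\begin{align*}
[\beta_d^{q-1}]\Phi&=P_1(\alpha)^{1-q}\,M_{b_1}^{P_1}\,c^{Q(\alpha)v}_{n+d-1}(x')\ ,\\
[\beta_d^{2q-2}]\Phi&=P_1(\alpha)^{2-2q}\,D(\alpha)\,M^{P_1}_{(z-\alpha)b_1}\,c^v_{n+d-2}\big((z-\alpha)x'\big)\ .
\end{align*}
In the second line we used $M_{b_1}^{P_1}D(\alpha)=D(\alpha)M^{P_1}_{(z-\alpha)b_1}$. Apply the induction hypothesis to the first line with the block $Q(\alpha)v$. Apply it to the second line with $((z-\alpha)x,n-1)$ in place of $(x,n)$. There the coordinates become $(\alpha_i-\alpha)\beta_i$, which cancels the factor $P_1(\alpha)^{2-2q}$. This proves \eqref{f:coeff}.

\textit{Step 2:} Now let $P\in A$ be prime and $x\in K_\infty$. Since the order of the roots does not affect $\Phi$ or $\delta^{1-q}$, we may assume that $\alpha_i=\alpha_1^{q^{i-1}}$. Frobenius permutes the roots cyclically, so $\delta^{q-1}=(-1)^{d-1}$.

As $b$ runs through $A/P$, the coordinate $\beta_1$ runs through $\F_{q^d}$ and $\beta_i=\beta_1^{q^{i-1}}$. Consider a monomial $\prod\beta_i^{e_i}$ with $0\le e_i\le2q-2$. Its sum over $A/P$ is $-1$ if $\sum e_iq^{i-1}$ equals $q^d-1$ or $2(q^d-1)$, and is $0$ otherwise. In the first case, successive reduction modulo $q$ shows that all $e_i$ equal $q-1$. In the second case they all equal $2q-2$. Hence
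\[
\sum_{b\in A/P}\Phi(b)=(-1)^dc_n^{v'}(x)-M^P_\infty\,c^v_{n-d}(Px)\ .
\]
By Proposition \ref{prop:measure},
\[
(\cT_P\mu_v)(B(x,n))=(-1)^{n+d}\Big(\sum_{b\in A/P}\Phi(b)+M_\infty^P\,c^v_{n-d}(Px)\Big)=\mu_{v'}(B(x,n))\ .
\]
We can choose $n\ge d$ and $x$ so that $B(x,n)$ corresponds to an edge of depth $0$. An element of $\cC(V)$ is determined by its value on such an edge, so the theorem follows.
\end{proof}

Suppose that $\sum_ik_i=q-1+2N$. Scalars $\lambda\in C^\times$ act on $L_k$ by $\lambda^{q-1+2N}$, so a block satisfies $\diag(1,\lambda)v=\lambda^Nv$. Thus $v\mapsto\mu_v$ embeds $\cB(L_k)$ in $\cC(L_k)_{N+1}$.

\begin{proposition}\label{prop:complete}
If $q=p$ and $N<p-1$, then $\cB(L_k)\to\cC(L_k)_{N+1}$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $m(a)$ be the multiplicity of the weight $a$ in $L_k$ for the group $\SL_2(C)$. All weights have absolute value less than $3(p-1)$. For a vector of weight $p-1$, condition (B2) is therefore automatic, and (B1) only requires that it be killed by the raising operator of $\mathfrak{sl}_2$. So $\dim\cB(L_k)\ge m(p-1)-m(p+1)$.

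Let $T_1$ and $T_2$ be a split and a nonsplit maximal torus of $\GL_2(\F_p)$. The Brauer character of the projective module $\St$ is $\frac12(\Ind_{T_1}1-\Ind_{T_2}1)$. The character $\det^N$ of $T_1$ occurs in $L_k$ in the weights congruent to $p-1$ modulo $2(p-1)$. For $T_2$ it occurs in the weights congruent to $p+1$ modulo $2(p+1)$. Hence $\dim\cC(L_k)_{N+1}=m(p-1)-m(p+1)$.
\end{proof}

\section{Bethe vectors}\label{sec:bethe}

Let $s=q-1+2N$, let $z_1,\dots,z_s\in C$, and let $\theta_1,\dots,\theta_N\in C$ be distinct and different from all the $z_i$. Put
\[
W=\prod_i(z-z_i)\ ,\qquad H=\prod_j(z-\theta_j)\ ,\qquad V=V(z_1)\otimes\cdots\otimes V(z_s)\ .
\]
We \textbf{assume} in this section that
\begin{equation}\label{f:bethe}
\sum_i\frac1{\theta_j-z_i}=\sum_{j'\ne j}\frac2{\theta_j-\theta_{j'}}\qquad\text{for all $j$.}
\end{equation}
This says that $W\,dz/H^2$ has no residue at any $\theta_j$.

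Let $v_+\in V$ be the tensor product of the vectors $\binom10$. Let $e_i$ and $f_i$ be the raising and lowering operators on the $i$-th factor. Put $f=\sum_if_i$ and
\[
F_j=\sum_i\frac{f_i}{\theta_j-z_i}\ ,\qquad F_S=\prod_{j\in S}F_j\quad\text{for $S\subseteq\{1,\dots,N\}$.}
\]
The \emph{Bethe vector} is $v=F_1\cdots F_Nv_+$.

\begin{lemma}\label{lem:bethe}
Suppose that the $z_i$ are distinct. Then $v$ is a nonzero block, and $Q(y)v=(-1)^NH(y)\,v$ for all $y$.
\end{lemma}

\begin{proof}
\textit{Step 1: $v\ne0$.} For a set $I$ of $N$ indices, the coefficient of $\prod_{i\in I}f_i\,v_+$ in $v$ is the permanent of the matrix $(1/(\theta_j-z_i))_{j,\,i\in I}$. By Borchardt's identity \cite{Bor}, the product of this permanent with the determinant of the same matrix is $\det(1/(\theta_j-z_i)^2)$. If $v=0$, then a nontrivial linear combination of the functions $1/(z-\theta_j)^2$ vanishes at all $z_i$. This is impossible, since its numerator has degree at most $2N-2<s$.

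\textit{Step 2: $v$ is a block.} Lift the $\theta_j$ to the Witt vectors of $C$. The equations \eqref{f:bethe} are linear conditions on the values $W(\theta_j)$ and $W'(\theta_j)$. By Hermite interpolation, $W$ has a monic lift which satisfies them, and by Hensel's lemma the $z_i$ lift as well. We compute with these lifts, in characteristic zero.

For a polynomial $a$ of degree at most $1$, put $e_a=\sum_ia(z_i)e_i$, so that $\n(\beta a)=\exp(\beta e_a)$. The commutation relations of $\mathfrak{sl}_2$ and the partial fraction expansion of $a(z)/((\theta_j-z)(\theta_{j'}-z))$ give the usual formula
\begin{equation}\label{f:offshell}
e_aF_Sv_+=\sum_{j\in S}\Big(\sum_i\frac{a(z_i)}{\theta_j-z_i}-\sum_{j'\in S\setminus\{j\}}\frac{2a(\theta_{j'})}{\theta_j-\theta_{j'}}\Big)F_{S\setminus\{j\}}v_+\ .
\end{equation}
For $a=1$ and $S=\{1,\dots,N\}$, every coefficient vanishes by \eqref{f:bethe}. Since $v$ has weight $s-2N=q-1$, this gives (B1).

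For $a=z$, the equations \eqref{f:bethe} turn the coefficient in \eqref{f:offshell} into
\[
\sum_{j'\notin S}\frac{2\theta_j}{\theta_j-\theta_{j'}}-s+2(|S|-1)\ .
\]
Put $u_m=\sum_{|S|=N-m}F_Sv_+$. Each $F_{S'}v_+$ with $|S'|=N-m-1$ arises in $e_zu_m$ from the $m+1$ indices $j\notin S'$. The fractions add up to $m(m+1)$. Hence
\[
e_zu_m=-(m+1)(q+1+m)\,u_{m+1}\ ,\qquad\frac{e_z^m}{m!}\,v=(-1)^m(q+1)(q+2)\cdots(q+m)\,u_m\ .
\]
The last coefficient is divisible by $p$ for $m\ge p$. Reducing modulo $p$ gives (B2).

\textit{Step 3: the eigenvalue.} The matrix $D(y)$ fixes $v_+$ and satisfies $D(y)f_i=(z_i-y)f_iD(y)$. Since
\[
\frac{z_i-y}{\theta_j-z_i}=\frac{\theta_j-y}{\theta_j-z_i}-1\ ,
\]
we obtain
\[
D(y)v=\prod_j\big((\theta_j-y)F_j-f\big)\,v_+=(-1)^NH(y)\,v+fv''
\]
for some $v''\in V$. Now $\n(\beta)\omega fv''=-\frac d{d\beta}\,\n(\beta)\omega v''$, and a derivative has no term in $\beta^{q-1}$. Also $\n(\beta)\omega v=v[\beta,1]$, whose coefficient of $\beta^{q-1}$ is $v$. This proves the formula for $Q(y)v$.
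\end{proof}

\begin{proposition}\label{prop:bethe}
For arbitrary $z_i$ satisfying \eqref{f:bethe}, the module $V$ contains a nonzero block $v$ with $Q(y)v=(-1)^NH(y)\,v$ for all $y$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be an indeterminate and $W_\varepsilon=W+\varepsilon H^2$. It is monic of degree $s$ and prime to $H$, and $W_\varepsilon\,dz/H^2$ has no residue at the $\theta_j$. The rational function $W/H^2$ has a pole of order $q-1$ at infinity, so it is separable. Hence $W_\varepsilon$ has distinct roots in an algebraic closure $C'$ of $C((\varepsilon))$. These roots are integral, and they can be ordered so as to reduce to $z_1,\dots,z_s$.

The proof of Lemma \ref{lem:bethe} is valid over $C'$. Scale the resulting vector so that it is integral with nonzero reduction. The conditions (B1), (B2) and the eigenvalue equation are polynomial identities, so they hold for the reduction.
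\end{proof}

\section{Eigenforms}

\subsection{The general construction}

\begin{theorem}\label{thm:main}
Let $k-2=\sum_ik_iq^i$ with $0\le k_i<q$ and $\sum_ik_i=q-1+2N$, where $N\ge0$. Let $\theta_1,\dots,\theta_N\in C$ be distinct and different from the $t^{q^i}$ with $k_i\ne0$, and suppose that they satisfy \eqref{f:bethe-intro}. Then there is a nonzero $g\in S_{k,N+1}$ with
\[
T_P\,g=P(t)P(\theta_1)\cdots P(\theta_N)\,g
\]
for every monic prime $P$. This system of eigenvalues occurs in the simple piece.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:bethe} to $V=\bigotimes_iV(t^{q^i})^{\otimes k_i}$. This module has a filtration whose graded pieces have the form
\[
\bigotimes_i\big(L(k_i-2j_i)\otimes{\det}^{j_i}\big)(t^{q^i})\ .
\]
The block $v$ has a nonzero image in one of them, and this image is again a block with $Q(y)$-eigenvalue $(-1)^NH(y)$.

Suppose that $j_i>0$ for some $i$. The matrix $\cQ(\beta,t^{q^i})$ has determinant $0$ at $z=t^{q^i}$, so it acts by zero on this piece. Then $H(t^{q^i})=0$, contrary to our assumption. So all $j_i$ vanish and the piece is $L_k$.

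By Theorem \ref{thm:hecke} we obtain a nonzero element of $\cC(L_k)_{N+1}$ on which $\cT_P$ acts by
\[
\prod_{P(\alpha)=0}\ \prod_j(\theta_j-\alpha)=\prod_jP(\theta_j)\ .
\]
We conclude by Lemma \ref{lem:lift}.
\end{proof}

\begin{corollary}
Suppose that $\sum_ik_i=q+1$. Let $\theta$ be a zero of $\sum_ik_i/(z-t^{q^i})$ which differs from the $t^{q^i}$ with $k_i\ne0$. Then $S_{k,2}$ contains an eigenform with eigenvalues $P(t)P(\theta)$.
\end{corollary}

For example, let $q$ be odd and $k=3q+1$. Then $S_{k,2}$ is one dimensional, and its eigenvalue at $P$ is $P(t)P(2t-t^q)$.

\subsection{Rational eigenforms for $q=3$}

In characteristic $3$, the Bethe equations can be solved by logarithmic differential forms. The same mechanism appears in Hoshi's description of nilpotent indigenous bundles \cite{Hos}.

\begin{theorem}\label{thm:three}
Let $q=3$, $n\ge1$ and $k=3^n+1$. Let $\epsilon_0,\dots,\epsilon_{n-1}\in\{\pm1\}$ satisfy $\sum_i\epsilon_i\equiv1\bmod3$, and put
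\[
H_\epsilon(z)=\sum_{i=0}^{n-1}\epsilon_i\prod_{j\ne i}\big(z-t^{3^j}\big)\ \in A[z]\ .
\]
There is an eigenform $g_\epsilon\in S_{k,n}$, defined over $A$, whose eigenvalue at each monic prime $P$ is
\[
P(t)\cdot\operatorname{Res}_z\big(H_\epsilon(z),P(z)\big)\ .
\]
In particular,
\[
T_t\,g_\epsilon=\Big(\sum_{i=0}^{n-1}\epsilon_i\,t^{k/2-3^i}\Big)\,g_\epsilon\ .
\]
These $(2^n-(-1)^n)/3$ eigenforms have pairwise distinct eigenvalues at $t$.
\end{theorem}

\begin{proof}
We have $k_i=2$ for $0\le i<n$, so $N=n-1$. Put $t_i=t^{3^i}$ and $H=H_\epsilon$. This polynomial is monic of degree $n-1$, and $H(t_i)\ne0$ for all $i$. With $W=\prod_i(z-t_i)^2$ we have
\[
\frac W{H^2}=\frac1{\phi^2}\qquad\text{where}\quad\phi=\sum_i\frac{\epsilon_i}{z-t_i}\ .
\]
In characteristic $3$,
\begin{equation}\label{f:ode}
\phi''=2\sum_i\frac{\epsilon_i}{(z-t_i)^3}=-\phi^3\ .
\end{equation}

We first show that $H$ has simple roots. By \eqref{f:ode}, a multiple root has multiplicity at least $3$. The coefficient of $z^{n-1-m}$ in $H$ is
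\[
(-1)^m\sum_{|S|=m}\Big(\sum_{i\notin S}\epsilon_i\Big)\prod_{i\in S}t_i\ .
\]
Its $t$-adic valuation is at least $(3^m-1)/2$, with equality exactly when $\epsilon_m+\dots+\epsilon_{n-1}\ne0$ in $\F_3$. This holds for $m=0$ and for $m=n-1$, and it cannot fail for two consecutive values of $m$. The function $m\mapsto(3^m-1)/2$ is strictly convex. So every side of the Newton polygon of $H$ has length at most $2$, and $H$ has no triple root.

At a simple zero $\theta$ of $\phi$, the residue of $dz/\phi^2$ is $-\phi''(\theta)/\phi'(\theta)^3$, which vanishes by \eqref{f:ode}. So the roots $\theta_j$ of $H$ satisfy the Bethe equations. Theorem \ref{thm:main} gives an eigenform with eigenvalues
\[
P(t)\prod_jP(\theta_j)=P(t)\operatorname{Res}_z(H,P)\ \in A\ .
\]
The space $S_{k,n}$ has a basis of forms whose expansions have coefficients in $A$, and the Hecke operators are defined over $\F_3(t)$ in this basis \cite{Gek}. So the eigenform can be chosen over $A$.

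For $P=t$ the eigenvalue is
\[
t\,(-1)^{n-1}H(0)=t\sum_i\epsilon_i\prod_{j\ne i}t_j=\sum_i\epsilon_i\,t^{(3^n+1)/2-3^i}\ ,
\]
and it determines $\epsilon$. Summing over the cube roots of unity shows that the number of sign vectors with sum congruent to $1$ modulo $3$ is $(2^n-(-1)^n)/3$.
\end{proof}

\begin{remark}
For $n=3$, the space $S_{28,1}$ has dimension $4$. It contains one form which is not a double cusp form, with eigenvalue $t$ at the prime $t$. The theorem gives the other three eigenvalues:
\[
t^{13}+t^{11}-t^5\ ,\qquad t^{13}-t^{11}+t^5\ ,\qquad-t^{13}+t^{11}+t^5\ .
\]
The trace of $T_t$ is therefore $t+t^5+t^{11}+t^{13}$. This agrees with the value $t\sum_j\binom{26-j}jt^j$, summed over even $j<13$, given by the trace formula for primes of degree one \cite{dV}.
\end{remark}

\end{document}
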